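\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\js}{\langle s\rangle}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\begin{document}

\title{A Short Proof of the Small Data $L^1$ Estimates for the Vlasov-Poisson and Vlasov-Yukawa Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Duan's global existence theorems and uniform $L^1_{x,v}$ energy bounds for small solutions of the Vlasov-Poisson (V-P) system in dimension $n\geq3$ and of the Vlasov-Yukawa (V-Y) system in dimension $n\geq2$. In the lowest dimensions, a Duhamel formula for the density closes the nonlinear argument without modified vector fields. The bound on the modified energy then follows from a single linear multiplier estimate. The proof needs $n+2$ derivatives of the data, in place of $2n$ or $2n+3$.
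\end{abstract}

\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{gather}
\partial_t f+v\cdot\nabla_x f+\mu\nabla_x\phi\cdot\nabla_v f=0,\qquad x,v\in\R^n,\label{eq.vlasov}\\
\triangle\phi-m^2\phi=\rho(f):=\int_{\R^n}f\dd v,\\
f(t=0)=f_0,\label{eq.data}
\end{gather}
where $\mu=\pm1$. This is the V-P system when $m=0$ and $n\geq3$, and the V-Y system when $m=1$ and $n\geq2$. No sign condition is imposed on $f$. The potential is $\phi=G_m*\rho(f)$, with the Green's function
\begin{equation}\label{eq.green}
G_m(x)=-\int_0^\infty(4\pi r)^{-n/2}e^{-\frac{|x|^2}{4r}-m^2r}\dd r .
\end{equation}
We denote the force field by $E=\mu\nabla_x\phi=K*\rho(f)$, where $K=\mu\nabla G_m$. The two systems will be treated together, through the exponent
$$d:=n-1+m\geq2,$$
which is the rate of decay in time that we use for $E$.

Duan \cite{Duan} proved that data which are small in $L^1_{x,v}$, together with their derivatives along the natural vector fields, give global solutions with uniformly bounded energy. The hard case is $d=2$, where the energy is built from the modified vector fields $Y=Z-\varphi\cdot\nabla_x$ of Smulevici \cite{Smulevici}. The proof in \cite{Duan} runs four coupled bootstrap assumptions. It expands commutators and velocity averages into multilinear forms in the derivatives of $\varphi$, and controls the top order products by a system of Gronwall inequalities.

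The purpose of this paper is to prove the same theorems without these steps. We use three observations.
\begin{enumerate}
\item In a product of $E$ and $f$, the $n$ derivatives that pay for the decay can be shared freely between the two factors (Lemma \ref{lm.bilinear}). One product estimate therefore covers every distribution of derivatives.
\item The derivative $\nabla_v$ costs a factor $t$ in the equation for $f$, but not in the Duhamel formula for $\rho(f)$ (Lemma \ref{lm.duhamel}). This gives global existence and sharp decay from one bootstrap assumption, in which $\varphi$ does not appear.
\item The derivatives of $\varphi$ need not be estimated one by one. It is enough to bound the operator $g\mapsto\varphi g$, and we do so by transporting $g$ backwards in time (Lemma \ref{lm.multiplier}). The modified energy is then bounded by composing operators.
\end{enumerate}

\subsection{The Main Results}

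Let $\gamma$ be the family of vector fields
\begin{equation}\label{eq.fields}
\partial_{x^i},\qquad B_i=t\partial_{x^i}+\partial_{v^i},\qquad
x^i\partial_{x^j}-x^j\partial_{x^i}+v^i\partial_{v^j}-v^j\partial_{v^i}\ \ (i<j),\qquad
x\cdot\nabla_x+v\cdot\nabla_v .
\end{equation}
We write $Z^\alpha$ for an ordered product of $|\alpha|$ elements of $\gamma$, and we set
$$\|h\|_k:=\sum_{|\alpha|\leq k}\|Z^\alpha h\|_{L^1}.$$

\begin{theorem}[High Dimensional Case]\label{thm.high}
Consider the V-P system with $n\geq4$ or the V-Y system with $n\geq3$, and let $N\geq n+2$. There is $\epsilon_0>0$ such that, if $\|f_0\|_N\leq\epsilon\leq\epsilon_0$, then \eqref{eq.vlasov}--\eqref{eq.data} has a unique global solution, and
\begin{equation}
\|f(t)\|_N\leq2\epsilon\qquad\text{for all }t\geq0.
\end{equation}
\end{theorem}

\begin{theorem}[Low Dimensional Case]\label{thm.low}
Consider the V-P system with $n=3$ or the V-Y system with $n=2$, and let $N\geq n+2$. Set
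$$\mathcal{E}_N[f(t)]:=\sum_{|\alpha|\leq N}\|Y^\alpha f(t)\|_{L^1(\R^n_x\times\R^n_v)},$$
where $Y^\alpha$ runs over the ordered products of the modified vector fields of Definition \ref{def.modified}; in particular $\mathcal{E}_N[f_0]=\|f_0\|_N$. There is $\epsilon_0>0$ such that, if $\mathcal{E}_N[f_0]\leq\epsilon\leq\epsilon_0$, then \eqref{eq.vlasov}--\eqref{eq.data} has a unique global solution, and
\begin{equation}
\mathcal{E}_N[f(t)]\leq2\epsilon\qquad\text{for all }t\geq0.
\end{equation}
\end{theorem}

By a solution we mean a function $f\in C_tL^1_{x,v}$, with $\|f(t)\|_N$ locally bounded, that is constant along the characteristics. These are well defined, since $E$ is then bounded and Lipschitz in $x$. The solution is classical if $f_0\in C^1$, which is automatic for $N\geq2n+1$. The proofs also give the sharp decay of the density.

\begin{corollary}\label{cor.decay}
For $|\alpha|\leq N-n$ in Theorem \ref{thm.high}, and for $|\alpha|\leq N-n-1$ in Theorem \ref{thm.low},
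\begin{equation}\label{eq.decay}
|\partial_x^\alpha\rho(f)|(t,x)\lesssim\frac{\epsilon}{(1+t+|x|)^{n+|\alpha|}}.
\end{equation}
\end{corollary}

\begin{remark}
Theorems \ref{thm.high} and \ref{thm.low} are Theorems 1.1 and 1.2 of \cite{Duan}, with the same vector fields, norms and conclusions. The hypotheses made there are $N\geq2n$ and $N\geq2n+3$ respectively, and each implies $N\geq n+2$.
\end{remark}

\begin{remark}
In \cite[Remark 1.2]{Duan}, the estimate \eqref{eq.decay} is stated for $|\alpha|\leq N-n$ in all dimensions. For $d=2$, the argument written there (in the proof of Lemma 4.8) treats $|\alpha|\leq N-n-1$, as ours does. For $d=2$ and $|\alpha|=N-n$, we obtain \eqref{eq.decay} only with an extra factor $(1+t)^{C\epsilon}$. This endpoint is not part of either theorem.
\end{remark}

\subsection{Previous Work}

Small global solutions of the V-P system go back to Bardos-Degond \cite{BD}. The sharp decay of the derivatives of the density is due to Hwang-Rendall-Vel\'azquez \cite{HRV}, and Choi-Ha-Lee \cite{CHL} treated the V-Y system in dimension 2. Smulevici \cite{Smulevici} adapted Klainerman's vector field method \cite{Klainerman} to the V-P system and introduced the modified vector fields. Duan \cite{Duan} removed the weighted $L^p$ norms of \cite{Smulevici} by estimating bilinear terms through the Green's function. We keep that idea, and our Section \ref{sec.high} is a streamlined version of the high dimensional argument of \cite{Duan}. The main simplification is in Section \ref{sec.low}.

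Several proofs of small data global existence avoid modified vector fields: see Wang \cite{Wang}, Ionescu-Pausader-Wang-Widmayer \cite{IPWW} and Bigorgne-Velozo Ruiz \cite{BV} for V-P, and Iacobelli-Rossi-Widmayer \cite{IRW} for V-Y. Bigorgne \cite{Bigorgne} obtained uniform top order bounds for V-P in weighted $L^p$ spaces, $p>3/2$, using coordinates adapted to the solution. All these works assume moments in $x$, which the condition $\|f_0\|_N<\infty$ does not provide, and they do not bound $\mathcal{E}_N$.

From \cite{Wang,IPWW} we borrow the strategy of letting the top norm grow slowly while weaker quantities stay bounded. As in \cite{IPWW}, one of these quantities involves $\nabla_xf$. The identity in Lemma \ref{lm.duhamel} is a physical space form of the equation for the density that is standard in Landau damping \cite{MV,BMM}. Lemma \ref{lm.bilinear} combines the inequality for $\rho(|f|)$ in \cite[Proposition 3.3]{Smulevici} with the classical proof of Sobolev inequalities one variable at a time. We are not aware of an earlier use of the multiplier argument of Lemma \ref{lm.multiplier} for modified vector fields. No result of the papers above is assumed in the proofs.

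\subsection{Outline of the Paper}

Section \ref{sec.prelim} collects the properties of the vector fields and the basic decay inequalities. Theorem \ref{thm.high} is proved in Section \ref{sec.high} and Theorem \ref{thm.low} in Section \ref{sec.low}, both for $f_0\in C_c^\infty$. Appendix \ref{sec.app} supplies the routine steps: local existence, uniqueness, and the passage to general data.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notations}

We write $\jt=1+t$ and
$$T=\partial_t+v\cdot\nabla_x,\qquad T_\phi=T+E\cdot\nabla_v,\qquad (U_\tau g)(x,v)=g(x-\tau v,v).$$
The constants $C$, and those implicit in $\lesssim$, depend only on $n$ and on the number of derivatives. A \emph{combination} is a finite linear combination with constant coefficients.

The fields of $\gamma$ also act on functions $u$ that do not depend on $v$, and $\|u\|_k$ is then defined with the norm of $L^1(\R^n_x)$. The norms $\|\cdot\|_k$ depend on time through the $B_i$. In $\|h(s)\|_k$ the fields are taken at time $s$; otherwise they are taken at time $t$. Outside the appendix, the functions $f,g,h,u$ are smooth and compactly supported in $(x,v)$ or in $x$, locally uniformly in time.

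\subsection{Commutation Vector Fields}

Every $Z\in\gamma$ has the form
$$Z=(Ax+b(t))\cdot\nabla_x+(Av+b'(t))\cdot\nabla_v,$$
with $A$ a constant matrix and $b$ an affine function of $t$. A direct computation gives $[T,Z]=0$ and
\begin{equation}\label{eq.comm}
[T_\phi,Z]=-E_Z\cdot\nabla_v,\qquad E_Z:=ZE-AE .
\end{equation}

\begin{lemma}\label{lm.comm}
The following properties hold.
\begin{enumerate}
\item[(i)] The norm $\|U_{t-s}g\|_k$ at time $t$ equals the norm $\|g\|_k$ at time $s$.
\item[(ii)] $\|\rho(h)\|_k\lesssim\|h\|_k$.
\item[(iii)] $[T_\phi,Z^\alpha]h$ is a combination of terms $Z^\beta E^i\,\partial_{v^j}Z^\sigma h$ with $|\beta|+|\sigma|\leq|\alpha|$ and $|\sigma|<|\alpha|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[T,Z]=0$, we have $Z|_t\,U_{t-s}=U_{t-s}\,Z|_s$. As $U_{t-s}$ is an isometry of $L^1$, this gives (i). An integration by parts in $v$ gives $Z\rho(h)=\rho(Zh)+({\rm tr}\,A)\rho(h)$, whence (ii). Property (iii) follows by induction from \eqref{eq.comm} and $[T_\phi,ZZ^\alpha]=[T_\phi,Z]Z^\alpha+Z[T_\phi,Z^\alpha]$, because $[Z,\partial_{v^j}]$ is a combination of the $\partial_{v^i}$.
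\end{proof}

\subsection{Bounds for $Z^\alpha E$}

Let $\kappa(x):=|x|^{1-n}e^{-m|x|/2}$.

\begin{lemma}\label{lm.kernel}
For any $\alpha$, we have $\displaystyle|Z^\alpha(K*u)|\lesssim\sum_{|\beta|\leq|\alpha|}\kappa*|Z^\beta u|$.
\end{lemma}

\begin{proof}
We differentiate \eqref{eq.green} and use $\frac{|x|^2}{16r}+m^2r\geq\frac{m|x|}{2}$. For every $j\geq0$,
\begin{equation}\label{eq.symbol}
|\nabla^jK(x)|\lesssim\int_0^\infty r^{-\frac{n+j+1}{2}}e^{-\frac{|x|^2}{8r}-m^2r}\dd r\lesssim|x|^{-j}\kappa(x).
\end{equation}
Let $K'$ be any kernel obeying the bounds \eqref{eq.symbol}. Writing $Ax=A(x-y)+Ay$ in the convolution integral and integrating by parts in $y$, we get
$$Z(K'*u)=K'*Zu+K''*u,\qquad K''=({\rm tr}\,A+Ax\cdot\nabla)K'.$$
There is no boundary term at the origin, since $|y||K'(y)|\lesssim|y|^{2-n}$. The kernel $K''$ again obeys \eqref{eq.symbol}, and the lemma follows by induction.
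\end{proof}

\subsection{Klainerman-Sobolev Inequalities}

The next inequality is the only source of decay in the proofs of the two theorems.

\begin{lemma}[Bilinear inequality]\label{lm.bilinear}
If $a,b\geq0$ are integers with $a+b=n$, then
\begin{equation}
\int_{\R^n}(\kappa*|u|)\,\rho(|h|)\dd x\lesssim\jt^{-d}\|u\|_a\|h\|_b .
\end{equation}
\end{lemma}

\begin{proof}
Let $D_i=\partial_{x^i}+B_i=\jt\partial_{x^i}+\partial_{v^i}$. We have $|h(x,v)|\leq\int_\R|D_ih|(x+\jt re_i,v+re_i)\dd r$. Integrating in $v$ gives
$$\rho(|h|)(x)\leq\jt^{-1}\int_\R\rho(|D_ih|)\dd x^i,\qquad\text{and likewise}\qquad|u(x)|\leq\jt^{-1}\int_\R|D_iu|\dd x^i .$$
Split $x=(x',x'')\in\R^a\times\R^b$. By iteration,
$$|u(x)|\leq\jt^{-a}\int_{\R^a}|D_1\cdots D_au|\dd x',\qquad
\rho(|h|)(x)\leq\jt^{-b}\int_{\R^b}\rho(|D_{a+1}\cdots D_nh|)\dd x''.$$
The first bound depends only on $x''$ and the second only on $x'$. Hence, for every $y\in\R^n$,
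\begin{equation}\label{eq.I}
I(y):=\int_{\R^n}|u(x-y)|\,\rho(|h|)(x)\dd x\leq\jt^{-n}\|u\|_a\|h\|_b .
\end{equation}
We must estimate $\int\kappa I\dd y$. The region $|y|\leq\jt$ is handled by \eqref{eq.I} and $\int_{|y|\leq\jt}\kappa\lesssim\jt^{n-d}$. In the region $|y|\geq\jt$ we use $\kappa\lesssim\jt^{-d}$ and $\int I\dd y=\|u\|_0\|h\|_0$.
\end{proof}

The usual pointwise inequality is needed only for Corollary \ref{cor.decay}. We recall its proof.

\begin{lemma}\label{lm.KS}
For any $\alpha$, we have $|\partial_x^\alpha u(x)|\lesssim(1+t+|x|)^{-n-|\alpha|}\|u\|_{n+|\alpha|}$.
\end{lemma}

\begin{proof}
Let $w=1+t+|x|$. The identity $|x|^2\partial_{x^i}=x^i\,x\cdot\nabla_x+\sum_jx^j(x^j\partial_{x^i}-x^i\partial_{x^j})$ shows that $w|\nabla u|\lesssim\sum_{Z\in\gamma}|Zu|$. Since $[Z,\partial_{x^i}]$ is a combination of the $\partial_{x^j}$, iteration gives $w^k|\nabla^ku|\lesssim\sum_{|\beta|\leq k}|Z^\beta u|$. It remains to apply the rescaled embedding $W^{n,1}\subset L^\infty$ to $\partial_x^\alpha u$ on the ball of centre $x$ and radius $w(x)/2$, where $w\geq w(x)/2$.
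\end{proof}

\section{The Higher Dimensional Cases}\label{sec.high}

The two lemmas of this section hold for every $d\geq2$. They concern the field $E=K*u$ and the operator $T_\phi=T+E\cdot\nabla_v$ generated by an arbitrary source $u(t,x)$.

\subsection{Estimates for $\|Z^\beta E\,Z^\sigma h\|_{L^1}$}

\begin{lemma}[Product estimate]\label{lm.product}
If $|\beta|\leq p$, $|\sigma|\leq q$ and $|\beta|+|\sigma|+n\leq p+q$, then
\begin{equation}
\|Z^\beta E\,Z^\sigma h\|_{L^1}\lesssim\jt^{-d}\|u\|_p\|h\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Choose $a+b=n$ with $0\leq a\leq p-|\beta|$ and $0\leq b\leq q-|\sigma|$, and apply Lemmas \ref{lm.kernel} and \ref{lm.bilinear}.
\end{proof}

\subsection{The Energy Inequality}

\begin{lemma}\label{lm.energy}
Let $p\geq n+1$. For $k\leq p$ and almost every $t$,
\begin{equation}\label{eq.energy}
\Big|\ddt\|h\|_k\Big|\leq\|T_\phi h\|_k+C\jt^{1-d}\|u\|_p\|h\|_k .
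\end{equation}
For $k=p+1$, the same holds with $C\sum_{|\beta|=k}\big\||Z^\beta E|\,|\nabla_vh|\big\|_{L^1}$ added to the right-hand side.
\end{lemma}

\begin{proof}
The flow of $T_\phi$ preserves Lebesgue measure. So $\|Z^\alpha h\|_{L^1}$ is locally Lipschitz in $t$, and
\begin{equation}\label{eq.conservation}
\Big|\ddt\|Z^\alpha h\|_{L^1}\Big|\leq\|T_\phi Z^\alpha h\|_{L^1}\leq\|Z^\alpha T_\phi h\|_{L^1}+\|[T_\phi,Z^\alpha]h\|_{L^1}.
\end{equation}
Let $|\alpha|\leq k$, and expand the commutator by Lemma \ref{lm.comm}(iii). In the terms with $|\beta|\leq p$, we write $\partial_{v^j}=B_j-t\partial_{x^j}$ and use Lemma \ref{lm.product} with $q=k$. This is allowed because there are at most $k$ fields on $h$, at most $k+1$ fields in all, and $k+1+n\leq p+k$. A term with $|\beta|>p$ occurs only if $|\beta|=k=p+1$ and $|\sigma|=0$, which gives the additional sum.
\end{proof}

\subsection{Proof of Theorem \ref{thm.high}}

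Let $d\geq3$ and $f_0\in C_c^\infty$. By Lemma \ref{lm.local}, the solution stays smooth and compactly supported as long as $\|f\|_N$ stays bounded. We apply \eqref{eq.energy} with $h=f$, $u=\rho(f)$ and $k=p=N$:
$$\ddt\|f\|_N\leq C\jt^{-2}\|f\|_N^2 .$$
If $C\epsilon\leq\frac12$, it follows that $\|f(t)\|_N\leq\epsilon/(1-C\epsilon)\leq2\epsilon$, and the solution is global. Lemmas \ref{lm.comm}(ii) and \ref{lm.KS} then give \eqref{eq.decay} for $|\alpha|\leq N-n$. \qed

\section{The V-P System in Dimension 3 and the V-Y System in Dimension 2}\label{sec.low}

In this section $d=2$ and $N\geq n+2$. We take $f_0\in C_c^\infty$ with $\|f_0\|_N\leq\epsilon\leq1$, and we let $f$ be the maximal smooth solution given by Lemma \ref{lm.local}. Thus $E=K*\rho(f)$.

\subsection{The Modified Vector Fields}

\begin{definition}[\cite{Smulevici,Duan}]\label{def.modified}
The modified vector field associated with $Z\in\gamma$ is $Y=Z-\varphi_Z\cdot\nabla_x$. Here $\varphi_Z=0$ if $Z$ is a translation $\partial_{x^i}$. Otherwise $\varphi_Z(t,x,v)\in\R^n$ is the solution of
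\begin{equation}\label{eq.varphi}
T_\phi\varphi_Z=tE_Z,\qquad\varphi_Z(t=0)=0 .
\end{equation}
\end{definition}

This agrees with \cite[Definition 4.1]{Duan}, because $E_Z=\mu\nabla_x(Z\phi+c\phi)$, with $c=-2$ for the scaling field and $c=0$ for the others. From \eqref{eq.comm} and $\nabla_v=B-t\nabla_x$ we get
\begin{equation}\label{eq.commx}
[T_\phi,\partial_{x^j}]=-(\partial_{x^j}E)\cdot B+(B_jE)\cdot\nabla_x,
\end{equation}
and, when $Z$ is not a translation,
\begin{equation}\label{eq.commY}
[T_\phi,Y]=-E_Z\cdot B-\sum_{j=1}^n\varphi_Z^j\,[T_\phi,\partial_{x^j}].
\end{equation}
No higher order formula will be needed, and $\varphi_Z$ plays no role before Subsection \ref{sec.mult}.

\subsection{Bootstrap Assumption}

Let $[0,t_*)$ be the largest interval on which the solution exists and satisfies
\begin{equation}\label{eq.boot}
\|f(t)\|_N\leq2\epsilon\jt^{1/4}.
\end{equation}
On this interval, Lemma \ref{lm.product} with $p=q=N$ gives the integrable bound
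\begin{equation}\label{eq.quadratic}
\|Z^\beta E\,Z^\sigma f\|_{L^1}\lesssim\jt^{-2}\|f\|_N^2\lesssim\epsilon^2\jt^{-3/2},\qquad|\beta|+|\sigma|\leq N .
\end{equation}

\subsection{Estimates for Velocity Averages}

\begin{lemma}[Duhamel formula for the density]\label{lm.duhamel}
Fix $t>0$. For a function $h$ and $0\leq s\leq t$, define
$$R_h(s):=T_\phi h-\Big(1-\frac st\Big)\sum_{i=1}^nB_i(E^ih),$$
where the functions and fields on the right are taken at time $s$. Then
\begin{align}
\rho(h(t))&=\rho(U_th(0))+\int_0^t\rho\big(U_{t-s}R_h(s)\big)\dd s,\label{eq.duhamel}\\
\rho(|h(t)|)&\leq\rho(|U_th(0)|)+\int_0^t\rho\big(|U_{t-s}R_h(s)|\big)\dd s.\label{eq.duhamel.abs}
\end{align}
\end{lemma}

\begin{proof}
We have $h(t)=U_th(0)+\int_0^tU_{t-s}(Th)(s)\dd s$ and $Th=T_\phi h-\sum_i\partial_{v^i}(E^ih)$. At time $s$,
$$\partial_{v^i}=\Big(1-\frac st\Big)B_i+\frac st\big(\partial_{v^i}-(t-s)\partial_{x^i}\big).$$
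Since $U_{t-s}\big(\partial_{v^i}-(t-s)\partial_{x^i}\big)=\partial_{v^i}U_{t-s}$, the last term disappears after integration in $v$. This proves \eqref{eq.duhamel}.

Now apply \eqref{eq.duhamel} to $\theta(h)$, where $\theta(z)=\sqrt{z^2+\eta^2}-\eta$ and $\eta>0$. The chain rule gives
$$R_{\theta(h)}=\theta'(h)R_h-\Big(1-\frac st\Big)\big(\theta(h)-h\theta'(h)\big)\sum_{i=1}^nB_iE^i .$$
Here $|\theta'|\leq1$, while $|\theta(h)-h\theta'(h)|$ is at most $\eta$ and vanishes outside the support of $h$. Letting $\eta\to0$ gives \eqref{eq.duhamel.abs}.
\end{proof}

We deduce two bounds in which the growth allowed by \eqref{eq.boot} is absent.

\begin{lemma}\label{lm.sharp}
For $0<t<t_*$, we have
\begin{align}
\|\rho(f)\|_{N-1}&\lesssim\epsilon,\label{eq.rho}\\
\big\||Z^\beta E|\,|\nabla_xf|\big\|_{L^1}&\lesssim\epsilon\jt^{-2}\|f\|_N,\qquad|\beta|\leq N.\label{eq.top}
\end{align}
\end{lemma}

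\begin{proof}
Recall that $T_\phi f=0$, so that $T_\phi\partial_{x^j}f$ is given by \eqref{eq.commx}. Hence $R_f$ and $R_{\partial_{x^j}f}$ are sums of terms $Z^\alpha E^i\,Z^\sigma f$, with $|\alpha|+|\sigma|\leq1$ and $|\alpha|+|\sigma|\leq2$ respectively. The coefficients are bounded and independent of $(x,v)$. Since $n+2\leq N$, the Leibniz rule and \eqref{eq.quadratic} give
\begin{equation}\label{eq.R}
\int_0^t\Big(\|R_f(s)\|_{N-1}+\|R_{\partial_{x^j}f}(s)\|_n\Big)\dd s\lesssim\epsilon^2 .
\end{equation}
The bound \eqref{eq.rho} follows from \eqref{eq.duhamel}, \eqref{eq.R} and Lemma \ref{lm.comm}(i)--(ii).

Next, take $h=\partial_{x^j}f$ in \eqref{eq.duhamel.abs} and integrate against $\kappa*|u|$. By Lemma \ref{lm.bilinear} with $(a,b)=(0,n)$ and by Lemma \ref{lm.comm}(i),
$$\int(\kappa*|u|)\,\rho(|h(t)|)\dd x\lesssim\jt^{-2}\|u\|_0\Big(\|h(0)\|_n+\int_0^t\|R_h(s)\|_n\dd s\Big)\lesssim\epsilon\jt^{-2}\|u\|_0 .$$
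We choose $u=Z^\sigma\rho(f)(t)$ with $|\sigma|\leq N$. Lemmas \ref{lm.kernel} and \ref{lm.comm}(ii) then give \eqref{eq.top}.
\end{proof}

\subsection{Improving the Bootstrap Assumption}

\begin{proposition}\label{prop.global}
There is a constant $C_0\geq1$ such that the following holds with $\delta:=C_0\epsilon$, provided that $\delta\leq\frac14$. The solution is global, and
\begin{equation}\label{eq.growth}
\|f(t)\|_N\leq\epsilon\jt^\delta .
\end{equation}
Moreover, for every $h$ and every $k\leq N-1$,
\begin{equation}\label{eq.linear}
\Big|\ddt\|h\|_k\Big|\leq\|T_\phi h\|_k+\frac{\delta}{\jt}\|h\|_k .
\end{equation}
\end{proposition}

\begin{proof}
We use Lemma \ref{lm.energy} on $[0,t_*)$, with $u=\rho(f)$ and $p=N-1\geq n+1$. By \eqref{eq.rho}, it gives \eqref{eq.linear} for $k\leq N-1$. For $k=N$ and $h=f$ there are additional terms, with $|\beta|=N$. We bound them by Lemma \ref{lm.product} with $p=q=N$, by \eqref{eq.top} and by \eqref{eq.boot}:
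\begin{align*}
\big\||Z^\beta E|\,|\nabla_vf|\big\|_{L^1}&\leq\big\||Z^\beta E|\,|Bf|\big\|_{L^1}+t\big\||Z^\beta E|\,|\nabla_xf|\big\|_{L^1}\\
&\lesssim\jt^{-2}\|f\|_N^2+\epsilon\jt^{-1}\|f\|_N\lesssim\epsilon\jt^{-1}\|f\|_N .
\end{align*}
Thus $\ddt\|f\|_N\leq\delta\jt^{-1}\|f\|_N$ for a suitable $C_0$, and \eqref{eq.growth} holds on $[0,t_*)$. This strictly improves \eqref{eq.boot}. By continuity and Lemma \ref{lm.local}, $t_*=\infty$.
\end{proof}

In particular \eqref{eq.rho} holds for all times, and Lemma \ref{lm.KS} gives \eqref{eq.decay} for $|\alpha|\leq N-n-1$.

\subsection{Estimates for $\|\varphi_Z\,g\|_k$}\label{sec.mult}

What remains is a linear problem. The coefficients in \eqref{eq.commx} and \eqref{eq.commY} are built from $Z^\beta E$, with $|\beta|\leq1$, and from $\varphi_Z$. We estimate both as multiplication operators.

\begin{lemma}[Multiplier estimates]\label{lm.multiplier}
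For all $t\geq0$, $k\leq N-1$ and $g\in C_c^\infty(\R^n_x\times\R^n_v)$,
\begin{align}
\|(Z^\beta E)(t)\,g\|_k&\lesssim\epsilon\jt^{-2+\delta}\|g\|_k,\qquad|\beta|\leq1,\label{eq.multE}\\
\|\varphi_Z(t)\,g\|_k&\lesssim\jt^{3\delta}\|g\|_k.\label{eq.multphi}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq.multE}, we use the Leibniz rule, Lemma \ref{lm.product} with $(p,q)=(N,k)$, and \eqref{eq.growth}. Each term carries at most $k+1\leq N$ fields, and $k+1+n\leq N+k$, so the lemma applies.

For \eqref{eq.multphi}, we may assume that $Z$ is not a translation. Let $h$ solve $T_\phi h=0$ on $[0,t]$ with the \emph{final} value $h(t)=g$. Applying \eqref{eq.linear} backwards in time gives
$$\|h(s)\|_k\leq\jt^\delta\|g\|_k,\qquad0\leq s\leq t .$$
By \eqref{eq.varphi}, the product $\varphi_Zh$ vanishes at time $0$ and satisfies $T_\phi(\varphi_Zh)=sE_Zh$ at time $s$. We apply \eqref{eq.linear} forwards in time to its components, and then \eqref{eq.multE}:
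$$\|\varphi_Z(t)\,g\|_k\lesssim\jt^\delta\int_0^ts\,\|(E_Zh)(s)\|_k\dd s\lesssim\jt^{2\delta}\|g\|_k\int_0^t\epsilon\js^{-1+\delta}\dd s .$$
Since $\epsilon\leq\delta$, the last integral is at most $\jt^\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.low}}

By Lemma \ref{lm.multiplier} and \eqref{eq.commx}--\eqref{eq.commY}, every modified vector field satisfies
\begin{equation}\label{eq.operators}
\|Yg\|_k\lesssim\jt^{3\delta}\|g\|_{k+1},\qquad\|[T_\phi,Y]g\|_k\lesssim\epsilon\jt^{-2+4\delta}\|g\|_{k+1},\qquad k\leq N-1 .
\end{equation}
Let $Y^\alpha=Y_1\cdots Y_r$ with $r\leq N$. Since $T_\phi f=0$,
$$T_\phi Y^\alpha f=\sum_{j=1}^rY_1\cdots Y_{j-1}\,[T_\phi,Y_j]\,Y_{j+1}\cdots Y_rf .$$
In each term we apply \eqref{eq.operators} successively with $k=0,1,\dots,r-1$, and then \eqref{eq.growth}. This gives
$$\|T_\phi Y^\alpha f\|_{L^1}\lesssim\epsilon\jt^{-2+(3N+1)\delta}\|f\|_N\leq\epsilon^2\jt^{-2+(3N+2)\delta}.$$
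Take $\epsilon$ so small that $(3N+2)\delta\leq\frac12$. The flow of $T_\phi$ preserves Lebesgue measure, so, as in \eqref{eq.conservation},
$$\mathcal{E}_N[f(t)]\leq\mathcal{E}_N[f_0]+\sum_{|\alpha|\leq N}\int_0^t\|T_\phi Y^\alpha f(s)\|_{L^1}\dd s\leq\epsilon+C\epsilon^2 .$$
This is at most $2\epsilon$ when $C\epsilon\leq1$. \qed

\appendix

\section{Local Existence and General Data}\label{sec.app}

The arguments here are standard and concern bounded time intervals only. Since the fields \eqref{eq.fields} have affine coefficients, truncation and mollification show that $C_c^\infty$ is dense for the norms $\|\cdot\|_k$. In particular, Lemma \ref{lm.product} holds whenever its right-hand side is finite.

Suppose that $h$ and $\tilde h$ are transported by the fields $E=K*u$ and $\tilde E=K*\tilde u$ respectively. Then $(T+\tilde E\cdot\nabla_v)(h-\tilde h)=(\tilde E-E)\cdot\nabla_vh$, and Lemma \ref{lm.product} with $(p,q)=(0,n+1)$ gives
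\begin{equation}\label{eq.stability}
\|(h-\tilde h)(t)\|_0\leq\|(h-\tilde h)(t_0)\|_0+C\int_{t_0}^t\|(u-\tilde u)(s)\|_0\,\|h(s)\|_{n+1}\dd s .
\end{equation}
With Gronwall's lemma, this proves the uniqueness in both theorems.

\begin{lemma}\label{lm.local}
For $f_0\in C_c^\infty$, the problem \eqref{eq.vlasov}--\eqref{eq.data} has a smooth solution, compactly supported locally uniformly in time, which continues as long as $\|f(t)\|_{n+1}$ stays bounded.
\end{lemma}

\begin{proof}
Take data $f(t_0)\in C_c^\infty$ with $\|f(t_0)\|_{n+1}\leq\Lambda$. Let $f^0=0$, and let $f^{l+1}$ be the transport of these data by the field $K*\rho(f^l)$. Lemma \ref{lm.energy} with $k=p=n+1$ shows by induction that $\|f^l\|_{n+1}\leq2\Lambda$ on $[t_0,t_0+c/\Lambda]$, where $c=c(n)>0$. The fields are therefore uniformly bounded, and the supports stay in a fixed compact set.

For $k\geq n+2$, Lemma \ref{lm.energy} with $p=k-1$ and Lemma \ref{lm.product} with $(p,q)=(k,n+1)$ give
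$$\ddt\|f^{l+1}\|_k\lesssim\|f^l\|_{k-1}\|f^{l+1}\|_k+\Lambda\|f^l\|_k .$$
This is linear in the norms of order $k$. By induction on $k$, all the norms are bounded uniformly in $l$ on the same interval. By \eqref{eq.stability}, $\|f^{l+1}-f^l\|_0\leq\Lambda\,C^l/l!$ there. So $f^l$ converges to a smooth solution on $[t_0,t_0+c/\Lambda]$, and the lemma follows.
\end{proof}

Now let $\|f_0\|_N\leq\epsilon\leq\epsilon_0$. Choose $f_0^l\in C_c^\infty$ with $\|f_0^l\|_N\leq\epsilon$ and $\|f_0^l-f_0\|_N\to0$. Let $f^l$ be the global solutions constructed in Sections \ref{sec.high} and \ref{sec.low}, with fields $E^l$ and transport operators $T^l$. All limits below are uniform on bounded time intervals.

By \eqref{eq.stability}, $f^l$ converges in $L^1$ to some $f$. Let $E=K*\rho(f)$. For any $\eta>0$, the kernel $K$ is the sum of a kernel with $L^1$ norm at most $\eta$ and a smooth kernel that is bounded together with its derivatives. Hence, on any ball $\mathcal{O}$,
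$$\|K*u\|_{W^{N,1}(\mathcal{O})}\leq\eta\|u\|_{W^{N,1}}+C_{\eta,\mathcal{O}}\|u\|_{L^1}.$$
Applied to the differences $\rho(f^l)-\rho(f^{l'})$, this shows that $E^l\to E$ in $W^{N,1}_\loc$, and thus in $C^1_\loc$. The $E^l$ are uniformly bounded, so the flows and their inverses converge locally uniformly. Consequently $f$ is the transport of $f_0$ by the $C^1$ flow of $T_\phi$.

\begin{lemma}\label{lm.limit}
Let $k\leq N$, and let $h^l$ be smooth functions such that $h^l(0)$ and $T^lh^l$ converge in $W^{k,1}_\loc(\R^{2n})$. Then $h^l$ converges in $W^{k,1}_\loc(\R^{2n})$.
\end{lemma}

\begin{proof}
We use induction on $k\geq0$. The vector $H^l=\nabla_{x,v}^kh^l$ solves $T^lH^l=M^lH^l+F^l$. Here the matrix $M^l$ is an affine function of $\nabla E^l$, and $F^l-\nabla_{x,v}^kT^lh^l$ is a combination of products of components of $\nabla^iE^l$ and $\nabla_{x,v}^{k+1-i}h^l$, with $2\leq i\leq k$. The first factor converges in $W^{N-i,1}_\loc(\R^n)$. By the induction hypothesis, the second converges in $W^{i-2,1}_\loc(\R^{2n})$. Since $(N-i)+(i-2)\geq n$, the inequality \eqref{eq.I}, used with $y=0$ and with cut-off functions, shows that $F^l$ converges in $L^1_\loc$.

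Composition with the flows, or with their inverses, preserves convergence in $L^1_\loc$, because these maps preserve the measure and converge locally uniformly. Along the characteristics, $H^l$ thus solves a linear ordinary differential equation whose coefficients converge locally uniformly, and whose data and source converge in $L^1_\loc$. Hence $H^l$ converges in $L^1_\loc$.
\end{proof}

Taking $h^l=f^l$, we get $f^l\to f$ in $W^{N,1}_\loc$. By Fatou's lemma the bounds on $\|f^l(t)\|_N$ pass to the limit. So does \eqref{eq.decay}, since $\rho(f^l)\to\rho(f)$ in $L^1$. This completes the proofs of Theorem \ref{thm.high} and Corollary \ref{cor.decay}.

When $d=2$, Lemma \ref{lm.limit} and \eqref{eq.varphi} also give $\varphi_Z^l\to\varphi_Z$ in $W^{N-1,1}_\loc$. Fix $t$ and $k\leq N-1$. By \eqref{eq.multphi}, multiplication by $\varphi^l_Z(t)$ is bounded on $W^{k,1}_\loc$ uniformly in $l$, and on smooth functions it converges to multiplication by $\varphi_Z(t)$. By density, $\varphi^l_Zg^l\to\varphi_Zg$ in $W^{k,1}_\loc$ whenever $g^l\to g$ in that space. Applying the modified vector fields $Y^l$ of $f^l$ one at a time, we obtain $(Y^l)^\alpha f^l\to Y^\alpha f$ in $W^{N-|\alpha|,1}_\loc$ for $|\alpha|\leq N$. Fatou's lemma gives $\mathcal{E}_N[f(t)]\leq2\epsilon$, which completes the proof of Theorem \ref{thm.low}.

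\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BD} C. Bardos, P. Degond,
{\it Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data,}
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 101--118.

\bibitem{BMM} J. Bedrossian, N. Masmoudi, C. Mouhot,
{\it Landau damping in finite regularity for unconfined systems with screened interactions,}
Comm. Pure Appl. Math. 71 (2018), 537--576.

\bibitem{Bigorgne} L. Bigorgne,
{\it Homeomorphic modified wave operators for the Vlasov-Poisson system,}
arXiv:2606.06488, 2026.

\bibitem{BV} L. Bigorgne, R. Velozo Ruiz,
{\it Late-time asymptotics of small data solutions for the Vlasov-Poisson system,}
arXiv:2404.05812, 2024.

\bibitem{CHL} S.-H. Choi, S.-Y. Ha, H. Lee,
{\it Dispersion estimates for the two-dimensional Vlasov-Yukawa system with small data,}
J. Differential Equations 250 (2011), 515--550.

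\bibitem{Duan} X. Duan,
{\it Sharp decay estimates for the Vlasov-Poisson and Vlasov-Yukawa systems with small data,}
Kinet. Relat. Models 15 (2022), 119--146. Statement numbers refer to arXiv:1904.06176.

\bibitem{HRV} H. J. Hwang, A. D. Rendall, J. J. L. Vel\'azquez,
{\it Optimal gradient estimates and asymptotic behaviour for the Vlasov-Poisson system with small initial data,}
Arch. Ration. Mech. Anal. 200 (2011), 313--360.

\bibitem{IRW} M. Iacobelli, S. Rossi, K. Widmayer,
{\it On the stability of vacuum in the screened Vlasov-Poisson equation,}
arXiv:2410.17978, 2024.

\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang, K. Widmayer,
{\it On the asymptotic behavior of solutions to the Vlasov-Poisson system,}
arXiv:2005.03617, 2020.

\bibitem{Klainerman} S. Klainerman,
{\it Uniform decay estimates and the Lorentz invariance of the classical wave equation,}
Comm. Pure Appl. Math. 38 (1985), 321--332.

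\bibitem{MV} C. Mouhot, C. Villani,
{\it On Landau damping,}
Acta Math. 207 (2011), 29--201.

\bibitem{Smulevici} J. Smulevici,
{\it Small data solutions of the Vlasov-Poisson system and the vector field method,}
Ann. PDE 2 (2016), Art. 11.

\bibitem{Wang} X. Wang,
{\it Decay estimates for the 3D relativistic and non-relativistic Vlasov-Poisson systems,}
arXiv:1805.10837, 2018.

\end{thebibliography}
\end{document}
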